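\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Standard form of Anosov actions]{On the standard form of higher rank Anosov actions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damjanovi\'c and Xu proved that the derivative of a totally non-symplectic, totally Anosov $\ZZ^k$ action on a compact manifold has a H\"older continuous block triangular form, with conformal diagonal blocks and constant exponents. We give a short proof that uses no measurable reduction, invariance principle or closing lemma. The main idea is a reverse submultiplicative inequality for irreducible cocycles which remains valid \emph{across} a Lyapunov hyperplane. The finite cover and the finite index subgroup in the original statement turn out to be unnecessary. We also shorten the deduction of their classification theorems.
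\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A small perturbation of an Anosov diffeomorphism is topologically conjugate to it, but usually not smoothly, because the eigenvalues at different periodic points can be moved independently. Commuting Anosov diffeomorphisms are far less flexible. Katok and Spatzier \cite{KaSp} proved smooth local rigidity for many algebraic actions of higher rank, and their work led to the following conjecture.

\medskip
\noindent\textbf{Katok--Spatzier conjecture:} \emph{Up to smooth conjugacy, a suitably irreducible Anosov action of $\ZZ^k$, $k\ge2$, on a compact manifold is an affine action on an infranilmanifold.}
\medskip

When the manifold is known to be an infranilmanifold, this was proved by Rodriguez Hertz and Wang \cite{HW}, following Fisher, Kalinin and Spatzier \cite{FKS}. On general manifolds, the results of \cite{KSp,KS06,KS07,SV,DSVX} assume that the coarse Lyapunov distributions are one-dimensional, or that the action satisfies some conformality or pinching condition on them. Damjanovi\'c and Xu \cite{DX} discovered that for \emph{totally non-symplectic} (TNS) \emph{totally Anosov} actions, uniform control of the derivative is automatic. (Definitions are in section \ref{sec:setting}.) One consequence is the following.

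\begin{maintheorem}\label{thm:vol}
A TNS totally Anosov action has a smooth invariant volume.
\end{maintheorem}

Their main theorem, from which they deduce Theorem \ref{thm:vol} and their classification results, is a \emph{standard form} for the derivative.

\begin{maintheorem}\label{thm:matrix}
Let $\al$ be a TNS totally Anosov $\ZZ^k$ action on $M$. Then $TM$ is a direct sum of H\"older subbundles, with H\"older inner products, with respect to which $D\al(a)=\operatorname{diag}(A_1,\dots,A_p)$ for every $a\in\ZZ^k$, where
\[
A_i(a,x)=e^{\lambda_i(a)}\begin{pmatrix}O_{i1}(a,x)&\cdots&*\\&\ddots&\vdots\\&&O_{il_i}(a,x)\end{pmatrix},
\]
the $\lambda_i$ are distinct linear functionals, and the $O_{ij}(a,x)$ are isometries.
\end{maintheorem}

In \cite{DX} this is proved for a finite index subgroup acting on a finite cover. That proof, the only one we know of, starts from measurable objects: the Oseledec filtration and Zimmer's amenable reduction for the Bowen--Margulis measure. It makes them continuous by means of Ruelle's theorem on fast subspaces, Viana's non-uniform invariance principle and a redefining argument. It then needs a covering construction from \cite{KS13}, and a closing lemma for singular elements of the suspension.

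The purpose of this paper is to give a proof which needs none of these tools. By linear algebra it is enough to treat a subquotient $F$ of the derivative on a coarse Lyapunov distribution which is \emph{irreducible}, that is, has no proper invariant H\"older subbundle. We study the submultiplicative function $\Phi(a)=\max_x\|F(a,x)\|$. Irreducibility allows us to join two orbit segments without losing growth, which gives a reverse inequality
\begin{equation}\label{eq:intro}
\Phi(a+nf)\ge c\,\Phi(a)\Phi(nf)
\end{equation}
for infinitely many $n$. For this, $a$ only has to expand the unstable distribution of $f$. So the inequality can be used in two ways.
\begin{itemize}
\item With $a$ and $f$ on \emph{opposite} sides of the Lyapunov hyperplane, it shows that the growth rate of $\Phi$ is a linear functional $\lambda$.
\item With $a$ a multiple of $f$, it shows that $e^{-\lambda}F$ is bounded, and hence isometric for some H\"older inner product.
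\end{itemize}

Deriving such inequalities from irreducibility is a known idea in rank one; see Feng \cite{Fe} for matrix products. The closest earlier work is that of Bochi and Garibaldi \cite{BG}. For strongly fiber-bunched cocycles they pass from irreducibility to a spanning property and then to boundedness, and they obtain polynomial bounds by induction on invariant subbundles. See also \cite{P,BP}. We follow their scheme, but their results do not apply here, since our cocycle is not known to be bunched along its own coarse Lyapunov foliation. The new points are that one holonomy suffices for \eqref{eq:intro}, and that \eqref{eq:intro} can be used across a hyperplane.

The proof of the standard form occupies sections \ref{sec:prel}--\ref{sec:proof}. Section \ref{sec:class} deduces the classification theorems. No result of \cite{DX} is used.

\section{Setting and statements}\label{sec:setting}

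\subsection{TNS totally Anosov actions}
Throughout, $M$ is a compact connected manifold and $\al$ is a $C^\infty$ action of $\ZZ^k$ on $M$. We write $ax$ for $\al(a)x$ and $a^nx$ for $\al(na)x$. ``H\"older'' means H\"older continuous with some positive exponent.

\begin{definition}
The action $\al$ is \emph{totally Anosov} if $\al(a)$ is Anosov for every $a\ne0$. It is \emph{TNS} if it has an ergodic invariant probability measure of full support for which no two Lyapunov functionals are negatively proportional.
\end{definition}

From now on $\al$ has both properties. In particular $k\ge2$.

\subsection{Standard form of the derivative cocycle}
The following is the full statement of the main theorem. It is \cite[Theorem 3]{DX}, with trivial cover and for the whole group.

\begin{maintheorem}\label{thm:main}
There are a finite set $\Delta$ of linear functionals on $\RR^k$ and an invariant H\"older splitting $TM=\bigoplus_{\lambda\in\Delta}E_\lambda$ such that:
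\begin{enumerate}
\item (\emph{Exponents and Oseledec splitting}) For every ergodic invariant measure, $\Delta$ is the set of Lyapunov functionals and $\bigoplus E_\lambda$ is the Oseledec splitting.
\item (\emph{Polynomial deviation}) There are $C,m>0$ such that for all $a\in\ZZ^k$ and all unit vectors $v\in E_\lambda$,
\[
C^{-1}(1+\|a\|)^{-m}e^{\lambda(a)}\le\|D\al(a)v\|\le C(1+\|a\|)^{m}e^{\lambda(a)}.
\]
\item (\emph{Continuous amenable reduction}) Each $E_\lambda$ has an invariant H\"older flag $0=\cE_0\subset\dots\subset\cE_l=E_\lambda$, and each $\cE_j/\cE_{j-1}$ has a H\"older inner product for which
\[
\|D\al(a)v\|_j=e^{\lambda(a)}\|v\|_j\qquad(a\in\ZZ^k,\ v\in\cE_j/\cE_{j-1}).
\]
\end{enumerate}
\end{maintheorem}

Theorem \ref{thm:matrix} is (3), written after identifying $\cE_j/\cE_{j-1}$ with a H\"older complement of $\cE_{j-1}$ in $\cE_j$.

\begin{proof}[Proof of Theorem \ref{thm:vol}]
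We argue as in \cite{DX}. The inner products in (3) define a positive H\"older density $\nu$ on $M$, which each $\al(a)$ multiplies by a constant. The constant is $1$ because total mass is preserved. Write $\nu=e^u\nu_0$ with $\nu_0$ smooth. For $f\neq0$ the function $u-u\circ\al(f)$ is the logarithm of the $\nu_0$-Jacobian of $\al(f)$, so it is smooth. Over a transitive Anosov diffeomorphism, a continuous function with smooth coboundary is smooth \cite{LMM}. Hence $\nu$ is smooth.
\end{proof}

\subsection{Global rigidity}
Two foliations are \emph{topologically jointly integrable} if they form a local product structure on the leaves of a topological foliation. The action is \emph{resonance-free} if no difference of two distinct elements of $\Delta$ is proportional to an element of $\Delta$. It is \emph{Lyapunov pinching} if the extreme stable and unstable exponents $\lambda^s_-\le\lambda^s_+<0<\lambda^u_-\le\lambda^u_+$ of some element satisfy
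\begin{equation}\label{eq:pinch}
1+\lambda^u_-/\lambda^u_+>\lambda^s_-/\lambda^s_+\qquad\text{or}\qquad1+\lambda^s_+/\lambda^s_->\lambda^u_+/\lambda^u_-.
\end{equation}
The next statement collects \cite[Theorems 4--6]{DX}.

\begin{maintheorem}\label{thm:class}
Suppose that \textup{(a)} the coarse Lyapunov foliations are pairwise topologically jointly integrable, or \textup{(b)} $\al$ is resonance-free, or \textup{(c)} $\al$ is Lyapunov pinching. Then $\al$ is smoothly conjugate to an affine action on an infranilmanifold. In case \textup{(b)} this manifold is finitely covered by a torus.
\end{maintheorem}

\section{Preliminaries}\label{sec:prel}

\subsection{Standard facts}
Embed $M$ in some $\RR^N$ and use the induced Riemannian metric. Let $d_s,d_u$ be the distances along stable and unstable leaves. The letters $C,c$ denote positive constants which may change from line to line. The proof of Theorem \ref{thm:main} takes only the following facts from dynamics.

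\begin{enumerate}
\item[(F1)] The stable and unstable foliations of an Anosov diffeomorphism have local product structure and H\"older holonomy maps, and their local leaves vary continuously in the $C^1$ topology \cite{KH,PSW}.
\item[(F2)] For every $f\ne0$, the map $\al(f)$ is transitive and all its stable and unstable leaves are dense. Indeed all points are non-wandering, since there is an invariant measure of full support; see \cite[\S5.10]{BS}.
\item[(F3)] There are an invariant H\"older splitting $TM=E^1\oplus\dots\oplus E^r$ into \emph{coarse Lyapunov distributions} and nonzero functionals $\chi_1,\dots,\chi_r$ such that for every $a\ne0$,
\[
E^s_a=\bigoplus_{\chi_i(a)<0}E^i,\qquad E^u_a=\bigoplus_{\chi_i(a)>0}E^i.
\]
See \cite[Proposition 2.2]{KS06} and \cite[Proposition 2.3]{KS07}. The TNS condition says that the \emph{Lyapunov hyperplanes} $L_i=\ker\chi_i\subset\RR^k$ are distinct.
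\end{enumerate}

\subsection{Cocycles}
A \emph{cocycle} consists of a nonzero H\"older subbundle $V\subset M\times\RR^N$ and linear isomorphisms $F(a,x):V_x\to V_{ax}$, H\"older in $x$, with $F(a+a',x)=F(a,a'x)F(a',x)$. We extend $F(a,x)$ by zero on $V_x^\perp$ and treat it as an $N\times N$ matrix. Thus $F(0,x)$ is the orthogonal projection $\Pi_x$ onto $V_x$. Let $\theta$ be a H\"older exponent for the generators and their inverses, and hence for every $F(a,\cdot)$. We sometimes omit the base point.

An invariant H\"older subbundle $0\ne U\subsetneq V$ gives cocycles on $U$ and on $V/U$, where $V/U$ is identified with the orthogonal complement of $U$ in $V$. If there is no such $U$, then $F$ is \emph{irreducible}. For a linear functional $\lambda$, we call $F$ \emph{$\lambda$-conformal} if the maps $e^{-\lambda(a)}F(a,x)$ preserve a H\"older inner product on $V$.

\begin{lemma}\label{lem:limit}
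Let $u_n$ be matrix valued functions on a bounded metric space. Suppose that $\sup\|u_{n+1}-u_n\|\le Ce^{-cn}$ and that $u_n$ is $\theta$-H\"older with constant $CK^n$, where $K>1$. Then $u=\lim u_n$ is H\"older.
\end{lemma}
\begin{proof}
We have $\|u(x)-u(y)\|\le C(e^{-cn}+K^nd(x,y)^\theta)$ for all $n$. Choose $n$ so that $K^n$ is comparable to $d(x,y)^{-\theta/2}$.
\end{proof}

The hypothesis on H\"older constants holds for $x\mapsto F(ng,x)$ and for $x\mapsto F(-ng,g^nx)$. Each is a product of $n$ uniformly bounded factors whose H\"older constants are at most exponential in $n$.

\section{Growth near a Lyapunov hyperplane and holonomies}\label{sec:growth}

\subsection{The growth function}
For a cocycle $F$ put
\[
\Phi(a)=\max_{x\in M}\|F(a,x)\|,\qquad\Lambda(a)=\lim_{n\to\infty}\frac{\log\Phi(na)}n=\inf_{n\ge1}\frac{\log\Phi(na)}n.
\]
The limit exists because $\Phi(a+a')\le\Phi(a)\Phi(a')$. The function $\Lambda$ is subadditive and positively homogeneous, and $|\Lambda(a)|\le C\|a\|$. So it extends to a Lipschitz function on $\RR^k$ with the same properties. Note that $\Lambda(a)+\Lambda(-a)\ge0$. Let $\Lambda_i$ be the growth function of $D\al|_{E^i}$.

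The next lemma takes the place of the subexponential estimate \cite[Lemma 4.1]{DX}.

\begin{lemma}\label{lem:wall}
Let $F$ be $D\al|_{E^i}$ or one of its subquotients. There are $c_+\ge c_->0$ such that $\Lambda=c_+\chi_i$ on $\{\chi_i\ge0\}$ and $\Lambda=c_-\chi_i$ on $\{\chi_i\le0\}$. In particular $\Lambda$ vanishes on $L_i$.
\end{lemma}
\begin{proof}
By (F3), $\Lambda<0$ at the rational points of $\{\chi_i<0\}$. By continuity $\Lambda\le0$ on $L_i$. Thus $\Lambda(a+b)\le\Lambda(a)$ for $a\in\RR^k$ and $b\in L_i$, and using $-b$ gives equality. So $\Lambda(a)$ is a positively homogeneous function of $\chi_i(a)$, with $c_->0$. Finally $\Lambda(a)+\Lambda(-a)\ge0$ gives $c_+\ge c_-$.
\end{proof}

\subsection{Holonomies}
The following is the usual construction of holonomies \cite{BGV,KS13}, arranged to give equivariance under the whole group.

\begin{definition}
An element $f\in\ZZ^k\setminus\{0\}$ is \emph{admissible} for $F$ if there is $b\in\RR^k$ with $\Lambda(b)=\Lambda(-b)=0$ and with $\chi_j(b)<0$ for every $E^j\subset E^u_f$.
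\end{definition}

If $\Lambda\equiv0$, then every $f\ne0$ is admissible: take $b=-f$.

\begin{lemma}\label{lem:hol}
If $f$ is admissible, there are linear isomorphisms $H_{xy}:V_x\to V_y$, defined for $y\in W^u_f(x)$, such that
\begin{enumerate}
\item $H_{yz}H_{xy}=H_{xz}$, and $F(a,y)H_{xy}=H_{ax,ay}F(a,x)$ for all $a\in\ZZ^k$;
\item $\|H_{xy}-\Pi_x\|\le Cd_u(x,y)^\theta$;
\item for every $R$, $H$ is H\"older on $\{(x,y):d_u(x,y)\le R\}\subset M\times M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda^u=\max\{\Lambda_j:E^j\subset E^u_f\}$ be the growth function of $D\al|_{E^u_f}$. By Lemma \ref{lem:wall}, the inequality $\Lambda(g)+\Lambda(-g)+\theta\Lambda^u(g)<0$ holds for $g=b$. By continuity and homogeneity it holds for some $g\in\ZZ^k$. Then for $y\in W^u_f(x)$,
\begin{equation}\label{eq:bunch}
\Phi(-ng)\,\Phi(ng)\,\|g^nx-g^ny\|^\theta\le Ce^{-cn}d_u(x,y)^\theta.
\end{equation}
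Put $H^a_{xy}=F(-a,ay)F(a,x)$. The function $H^a-H^0$ is $\theta$-H\"older on $M\times M$ and vanishes on the diagonal. Hence
\[
H^{a+ng}_{xy}-H^{ng}_{xy}=F(-ng,g^ny)\,(H^a-H^0)_{g^nx,g^ny}\,F(ng,x)
\]
has norm at most $C_ae^{-cn}d_u(x,y)^\theta$. Taking $a=g$, we see that $H=\lim H^{ng}$ exists and satisfies (2). Lemma \ref{lem:limit} gives (3). For general $a$ we see that
\[
H^{a+ng}_{xy}=F(-a,ay)H^{ng}_{ax,ay}F(a,x)
\]
also tends to $H_{xy}$, which is the equivariance in (1). Finally,
\[
H^{ng}_{yz}H^{ng}_{xy}-H^{ng}_{xz}=F(-ng,g^nz)(\Pi_{g^ny}-\Pi_{g^nx})F(ng,x)\longrightarrow0
\]
by \eqref{eq:bunch}. This gives the composition rule, and with it invertibility.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section \ref{sec:key} contains the main inequality. In sections \ref{sec:bounded} and \ref{sec:cross} we use it to show that irreducible subquotients of $D\al|_{E^i}$ are conformal. In section \ref{sec:end} we assemble them.

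\subsection{Reverse submultiplicativity}\label{sec:key}

\begin{prop}\label{prop:key}
Let $F$ be irreducible and let $f$ be admissible for $F$. Then
\begin{enumerate}
\item $\Lambda(f'+f)=\Lambda(f')+\Lambda(f)$ for every $f'\in\ZZ^k\setminus\{0\}$ with $E^u_f\subset E^u_{f'}$;
\item $\Phi(nf)\le Ce^{n\Lambda(f)}$ for all $n\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Stable and unstable objects refer to $f$, and $H$ is given by Lemma \ref{lem:hol}. Put $\phi(n)=e^{-n\Lambda(f)}\Phi(nf)$. Then $\phi\ge1$ and $\log\phi(n)=o(n)$. There are an infinite set $\cN$ of positive integers and a constant $K$ such that
\begin{equation}\label{eq:record}
\phi(j)\le K\phi(n)\qquad\text{for }n\in\cN\text{ and }0\le j\le n.
\end{equation}
Indeed, if $\phi$ is bounded we take all $n$, and otherwise we take the times at which $\phi$ reaches a new maximum. We are free to replace $\cN$ by an infinite subset.

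\smallskip
\textbf{Step 1: a limit on a stable disc.}
For $y\in W^s(x)$, write $F(nf,x)$ and $F(nf,y)$ as products of $n$ matrices, and exchange the factors one at a time. Since $\|F(f,f^jx)-F(f,f^jy)\|\le Ce^{-cj}d_s(x,y)^\theta$, we get for $n\in\cN$
\begin{align*}
\|F(nf,x)-F(nf,y)\|&\le Cd_s(x,y)^\theta\sum_{j=0}^{n-1}\Phi((n-1-j)f)\,\Phi(jf)\,e^{-cj}\\
&\le Cd_s(x,y)^\theta\,\Phi(nf)\sum_{j\ge0}\phi(j)e^{-cj},
\end{align*}
by \eqref{eq:record}. The last series converges. So the functions
\[
A_n=F(nf,\cdot)/\Phi(nf),\qquad n\in\cN,
\]
are bounded by $1$ and uniformly H\"older along stable leaves.

Choose $p_n$ with $\|A_n(p_n)\|=1$. After shrinking $\cN$ we have $p_n\to p$, and the open local stable discs $\cD_n$ centered at $p_n$ converge in the $C^1$ topology to the disc $\cD$ centered at $p$. By the Arzel\`a--Ascoli theorem we may also assume that there is a H\"older function $A$ on $\cD$ such that
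\begin{equation}\label{eq:A}
A_n(z_n)\to A(z)\qquad\text{whenever }z_n\in\cD_n\text{ and }z_n\to z\in\cD.
\end{equation}
The matrix $A(p)=A(p)\Pi_p$ has norm $1$, so it does not vanish on $V_p$.

\smallskip
\textbf{Step 2: the limit detects every vector.}
Let $U_x$ be the space of all $v\in V_x$ which satisfy the equations
\begin{equation}\label{eq:U}
A(z)\,H_{ax,z}\,F(a,x)\,v=0\qquad\text{for all }a\in\ZZ^k,\ z\in W^u(ax)\cap\cD.
\end{equation}
We claim that $U=0$. By Lemma \ref{lem:hol}(1), $U$ is invariant under $F$ and under $H$. In particular $\dim U$ is constant on unstable leaves.

Fix $x_0$, and select from the rows of \eqref{eq:U} finitely many independent scalar equations which define $U_{x_0}$. Each of the points $z$ involved has a continuation $z(x)\in W^u(ax)\cap\cD$ for $x$ near $x_0$. By (F1) it is H\"older in $x$, with $d_u(ax,z(x))$ bounded. By Lemma \ref{lem:hol}(3), the selected equations therefore continue to equations with H\"older coefficients. Near $x_0$ they remain independent, and they hold on $U_x$. Hence $\dim U_x\le\dim U_{x_0}$ near $x_0$.

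It follows that the set where $\dim U$ is minimal is open. By (F2) it meets every unstable leaf, so $\dim U$ is constant. Consequently the continued equations define $U_x$ exactly, and $U$ is an invariant H\"older subbundle. Taking $a=0$ and $x=z=p$ shows that $U\ne V$. By irreducibility $U=0$.

\smallskip
\textbf{Step 3: a uniform version.}
We claim that there are $R,c>0$ such that for all large $n\in\cN$, all $x\in M$ and all $v\in V_x$, there is $w\in W^u(x)$ with
\begin{equation}\label{eq:span}
d_u(x,w)\le R,\qquad\|F(nf,w)H_{xw}v\|\ge c\,\Phi(nf)\|v\|.
\end{equation}
By compactness it suffices to prove this near a given point $(x_0,v_0)$ of the unit sphere bundle of $V$. By Step 2 there are $a$ and $z\in W^u(ax_0)\cap\cD$ with
\[
\xi:=A(z)H_{ax_0,z}F(a,x_0)v_0\ne0.
\]
The intersection at $z$ is transverse. So as $(x,v)\to(x_0,v_0)$ and $n\to\infty$ in $\cN$, there are points $z'\in W^u(ax)\cap\cD_n$ with $z'\to z$ and $d_u(ax,z')$ bounded. Put $w=a^{-1}z'$. Then $d_u(x,w)$ is bounded, and by equivariance and \eqref{eq:A},
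\[
\Phi(nf)^{-1}F(a,f^nw)\,F(nf,w)H_{xw}v=A_n(z')H_{ax,z'}F(a,x)v\longrightarrow\xi.
\]
This gives \eqref{eq:span} near $(x_0,v_0)$, with $c=\|\xi\|/(2\Phi(a))$.

\smallskip
\textbf{Step 4: joining two orbit segments.}
Let $a\in\ZZ^k$ satisfy $\|D\al(-a)|_{E^u}\|\le1$ on $M$. Choose a unit vector $v\in V_x$ with $\|F(a,x)v\|=\Phi(a)$. Apply \eqref{eq:span} to $F(a,x)v\in V_{ax}$, and write the resulting point as $w=ay$. By the assumption on $a$ we have $d_u(x,y)\le R$, so $\|H_{xy}v\|\le C$. On the other hand,
\[
\|F(a+nf,y)H_{xy}v\|=\|F(nf,w)H_{ax,w}F(a,x)v\|\ge c\,\Phi(nf)\Phi(a).
\]
Thus, for all large $n\in\cN$ and all such $a$,
\begin{equation}\label{eq:key}
\Phi(a+nf)\ge c\,\Phi(a)\Phi(nf),
\end{equation}
where neither $c$ nor the threshold for $n$ depends on $a$.

Taking $a=nf'$ and letting $n\to\infty$ in $\cN$ gives $\Lambda(f'+f)\ge\Lambda(f')+\Lambda(f)$. With subadditivity this proves (1).

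Next fix a large $n\in\cN$ and take $a=nf,2nf,\dots$ in turn. We get $\Phi(jnf)\ge c^{j-1}\Phi(nf)^j$. Taking $j$-th roots and letting $j\to\infty$ gives $\phi(n)\le1/c$. By \eqref{eq:record}, $\phi\le K/c$ everywhere, which is (2).
\end{proof}

\subsection{Bounded cocycles}\label{sec:bounded}
Results like the next lemma are well known; compare \cite{S} and \cite[\S3.2]{KS07}. We give a topological version of the Hopf argument.

\begin{lemma}\label{lem:metric}
If $\Phi$ is bounded on $\ZZ^k$, then $F$ preserves a H\"older inner product.
\end{lemma}
\begin{proof}
Fix $f\ne0$. Since $\Lambda\equiv0$, Lemma \ref{lem:hol} applies to $f$ and to $-f$, and gives holonomies $H^u$ and $H^s$. The norm $|v|_*=\sup_a\|F(a)v\|$ is invariant and uniformly equivalent to $\|\cdot\|$. Let $X$ be the set of points whose forward and backward $f$-orbits are both dense. It is $\al$-invariant, and dense by (F2).

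Let $x\in X$. Consider the limits of $F(n_jf,x)$ along sequences $n_j\to+\infty$ with $f^{n_j}x\to x$. They form a nonempty compact subsemigroup of $GL(V_x)$, and such a semigroup contains the identity. Hence
\[
|v|_*=\sup_a\,\limsup_{n\to+\infty}\|F(a+nf)v\|\qquad(v\in V_x).
\]
By Lemma \ref{lem:hol}(1) and (2), the right side does not change when $v$ is replaced by $H^s_{xy}v$. So $H^s_{xy}$ preserves $|\cdot|_*$ whenever $x,y\in X$, and likewise so does $H^u_{xy}$.

If $x,y\in X$ are close, then $z=W^s_{loc}(x)\cap W^u_{loc}(y)$ also lies in $X$. Thus $T=H^u_{zy}H^s_{xz}$ preserves $|\cdot|_*$, and $\|T-\Pi_y\|\le C\|x-y\|^\theta$.

The unit ball of $|\cdot|_*$ in $V_x$ contains a unique ellipsoid of largest volume, its John ellipsoid. Let $Q_x$ be the matrix of the corresponding inner product, extended by zero on $V_x^\perp$. These inner products are uniformly equivalent to the Euclidean one, and by uniqueness every linear isometry of $|\cdot|_*$ preserves them. So $Q$ is $F$-invariant, and $Q_x=T^tQ_yT$ gives $\|Q_x-Q_y\|\le C\|x-y\|^\theta$ on $X$. The continuous extension of $Q|_X$ to $M$ is the required inner product.
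\end{proof}

\subsection{Crossing the Lyapunov hyperplane}\label{sec:cross}

\begin{prop}\label{prop:conf}
Every irreducible subquotient $F$ of $D\al|_{E^i}$ is $\lambda$-conformal for some positive multiple $\lambda$ of $\chi_i$.
\end{prop}
\begin{proof}
By the TNS condition there is $b\in L_i$ which lies on no $L_j$ with $j\ne i$. Choose $f,f'\in\ZZ^k$ with directions close to that of $-b$ and with $\chi_i(f)<0<\chi_i(f')$. Then
\[
E^u_f=\bigoplus_{\chi_j(b)<0}E^j,\qquad E^u_{f'}=E^i\oplus E^u_f.
\]
By Lemma \ref{lem:wall}, $\Lambda(\pm b)=0$, so $f$ is admissible. Proposition \ref{prop:key}(1) gives
\[
\Lambda(f'+f)=c_+\chi_i(f')+c_-\chi_i(f).
\]
The left side is $c_+\chi_i(f'+f)$ or $c_-\chi_i(f'+f)$. In either case $c_+=c_-$. So $\Lambda$ is a linear functional $\lambda=c_+\chi_i$.

The cocycle $e^{-\lambda(a)}F(a,x)$ is irreducible and its growth function is zero, so every nonzero element is admissible for it. By Proposition \ref{prop:key}(2) it is bounded along the positive and negative multiples of each basis vector of $\ZZ^k$. By submultiplicativity it is bounded on $\ZZ^k$, and Lemma \ref{lem:metric} applies.
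\end{proof}

\subsection{Oseledec splitting and polynomial deviation}\label{sec:end}

\begin{lemma}\label{lem:split}
Let $U\subset V$ be an invariant H\"older subbundle. If $U$ is $\lambda$-conformal, $V/U$ is $\lambda'$-conformal and $\lambda\ne\lambda'$, then $U$ has an invariant H\"older complement.
\end{lemma}
\begin{proof}
Choose $g\in\ZZ^k$ with $\lambda'(g)<\lambda(g)$. Let $P^0_x$ be the orthogonal projection onto $U_x$, and put $P^a_x=F(-a,ax)P^0_{ax}F(a,x)$. Each $P^a$ is a projection onto $U$, so $P^a-P^0$ induces a map $V/U\to U$. Therefore
\[
P^{a+ng}_x-P^{ng}_x=F(-ng,g^nx)\,(P^a-P^0)_{g^nx}\,F(ng,x)
\]
has norm at most $C_ae^{n(\lambda'(g)-\lambda(g))}$. Taking $a=g$ and using Lemma \ref{lem:limit}, we see that $P^{ng}$ converges to a H\"older projection $P$ onto $U$. For general $a$ we get $F(-a,ax)P_{ax}F(a,x)=\lim P^{a+ng}_x=P_x$. The kernel of $P$ in $V$ is the required complement.
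\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a flag of invariant H\"older subbundles of $E^i$ of maximal length. Its successive quotients are irreducible, so they are conformal by Proposition \ref{prop:conf}. By Lemma \ref{lem:split}, two adjacent quotients with different functionals can be interchanged, by changing the subbundle between them.

For each functional $\lambda$ that occurs, move all the $\lambda$-conformal quotients to the bottom of the flag. This produces an invariant H\"older subbundle $E_\lambda\subset E^i$ which satisfies (3). The ranks of these subbundles add up to the rank of $E^i$. Let $\Delta$ be the set of functionals obtained as $i$ varies. Different values of $i$ give different functionals.

To prove (2), identify $E_\lambda$ with the orthogonal sum of its $l$ quotients. If $g$ is a basis vector of $\ZZ^k$ or its negative, then $e^{-\lambda(g)}D\al(g)=O+S$ on $E_\lambda$, where $O$ is a block diagonal isometry and $S$ is bounded and strictly block upper triangular. Now $e^{-\lambda(a)}D\al(a)$ is a product of $\|a\|_1$ such factors. When we expand the product, every term with $l$ or more factors $S$ vanishes. So the norm is at most $C(1+\|a\|)^{l-1}$. The same bound for $-a$ gives the lower estimate.

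By (2), nonzero vectors in different $E_\lambda$ have different exponential growth rates under a generic element. So the sum of the $E_\lambda$ is direct, and by the rank count it equals $TM$. Finally, (2) holds at every point, so it implies (1).
\end{proof}

\section{The jointly integrable, resonance-free and pinching cases}\label{sec:class}

We now deduce Theorem \ref{thm:class}. For (a) and (c) we follow the strategy of \cite[\S7]{DX}. Case (b) is handled together with (a), which avoids the invariant connection constructed in \cite[\S8]{DX}.

\subsection{Results from the literature}
Each $E^i$, and more generally each intersection of stable distributions, is tangent to a H\"older foliation with uniformly smooth leaves \cite{KSp,KS06}. Let $W^i$ be the foliation tangent to $E^i$. We use the following results, all of which are also used in \cite{DX}.

\begin{enumerate}
\item[(R1)] \cite{HPS}, \cite[\S3.3]{KS07}. Let $U_1,U_2$ be continuous invariant distributions with $U_1\oplus U_2$ uniformly smooth along $W^j$. If some $g\in\ZZ^k$ satisfies
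\[
\|D\al(g)|_{U_2}\|\,\|D\al(-g)|_{U_1}\|\,\max(1,\|D\al(-g)|_{E^j}\|)^m<1,
\]
with norms maximized over $M$, then $U_1$ is uniformly $C^m$ along $W^j$.
\item[(R2)] \cite{J}. A function which is uniformly smooth along two transverse H\"older foliations with uniformly smooth leaves is smooth. As a consequence \cite[Lemma 4.1]{KS06}, in case (a) each $E^i\oplus E^j$ is tangent to a foliation with uniformly smooth leaves.
\item[(R3)] \cite{Br}. Consider an Anosov diffeomorphism. Suppose that for all $x$, $y\in W^s(x)$ and $z\in W^u(x)$ there is a continuous map $[0,1]^2\to M$ sending $(0,0),(0,1),(1,0)$ to $x,y,z$, vertical segments into stable leaves, and horizontal segments into unstable leaves. Then on the universal cover $W^s(x)\cap W^u(y)$ is a single point $[x,y]$, for all $x,y$.
\item[(R4)] \cite{Ha}. If moreover $d_s(x,[x,y])+d_u([x,y],y)$ is bounded by a polynomial in $d(x,y)$, the diffeomorphism is topologically conjugate to an infranilmanifold automorphism.
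\item[(R5)] \cite{BM}. The same conclusion holds if the spectrum of the diffeomorphism on continuous vector fields lies in the annuli $\log|z|\in[\lambda^s_-,\lambda^s_+]\cup[\lambda^u_-,\lambda^u_+]$, with \eqref{eq:pinch}.
\item[(R6)] \cite{HW}. A smooth Anosov $\ZZ^k$ action on a manifold homeomorphic to an infranilmanifold is topologically conjugate to an affine action, in which the Anosov elements have hyperbolic linear parts. If the affine action has no rank-one factor, the two actions are smoothly conjugate.
\end{enumerate}

\subsection{Product charts}

\begin{lemma}\label{lem:charts}
In cases \textup{(a)} and \textup{(b)}, $M$ is covered by smooth charts in which all the $E^i$ are coordinate distributions.
\end{lemma}
\begin{proof}
The first part of the argument is that of \cite[\S3.3]{KS07}. Let $U$ be a sum of spaces $E_\lambda$ which is uniformly smooth along $W^j$. Let $0\ne b\in L_j$ and $t\in\RR$. Apply (R1) with long vectors $g$ whose directions are close to that of $b$. By Theorem \ref{thm:main}(2), the sum of the $E_\lambda\subset U$ with $\lambda(b)\ge t$ is uniformly smooth along $W^j$. Using $-b$ and intersecting, the same holds with $\lambda(b)=t$.

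Let $i\ne j$. In case (a) take $U=E^i\oplus E^j$, $\chi_i(b)>0$ and a small $t>0$. In case (b) each $E^i$ is a single $E_\lambda$, and the elements of $\Delta$ take distinct values at a generic $b\in L_j$. Take for $U$ a stable distribution containing $E^i\oplus E^j$, which exists by the TNS condition. In both cases we find that $E^i$ is uniformly smooth along $W^j$. This is also true for $i=j$.

Fix $f\ne0$, and move $a$ along a generic segment from near $-f$ to near $f$. The distribution $E^s_f\cap\bigoplus_{\chi_j(a)<0}E^j$ is an intersection of stable distributions, and it grows from $0$ to $E^s_f$ by one summand at a time. Repeated use of (R2) shows that $E^i$ is uniformly smooth along $W^s_f$, likewise along $W^u_f$, and hence smooth on $M$.

For $l\notin\{i,j\}$, the $E^l$-component of the Lie bracket is an invariant tensor $E^i\otimes E^j\to E^l$. In case (a) it vanishes by (R2). In case (b) it vanishes by Theorem \ref{thm:main}(2), because no element of $\Delta$ is a sum of two elements of $\Delta$. By the Frobenius theorem each $\bigoplus_{j\ne l}E^j$ is integrable. Local first integrals of these $r$ foliations form the required charts.
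\end{proof}

\subsection{Polynomial product structure and the proof of Theorem \ref{thm:class}}

\begin{lemma}\label{lem:pgps}
In cases \textup{(a)} and \textup{(b)}, every $\al(f)$ with $f\ne0$ satisfies the hypotheses of \textup{(R3)} and \textup{(R4)}.
\end{lemma}
\begin{proof}
Two points at distance $\rho$ in an unstable leaf are brought into one plaque of a product chart by $O(\log(2+\rho))$ iterates of $-f$. So they are joined within the leaf by a chain of at most $r$ arcs, each lying in a leaf of some $W^j$ and of length at most $C(1+\rho)^C$. The same holds in stable leaves.

A $W^i$-arc and a $W^j$-arc with a common endpoint span a rectangle. To see this, contract both into a product chart, using the TNS condition, and fill in the rectangle there. So a stable chain and an unstable chain starting at $x$ span a grid of rectangles. This verifies the hypothesis of (R3).

For $y\in W^u(x)$ let $h_{xy}:E^s_x\to E^s_y$ be the derivative of the holonomy of the unstable foliation. It is equivariant under $D\al$. It is the identity in product charts, so it preserves each $E^i\subset E^s$. Suppose first that $y\in W^j(x)$, at leaf distance $\ell$, and let $\epsilon>0$. By Lemma \ref{lem:wall} there is $g\in\ZZ^k$, with direction close to $L_i$, such that
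\[
\Lambda_i(g)+\Lambda_i(-g)<-\epsilon\Lambda_j(g).
\]
Conjugating by the first iterate of $g$ which brings $x$ and $y$ within leaf distance $1$, we get $\|h_{xy}|_{E^i}\|\le C_\epsilon(1+\ell)^\epsilon$. Composing along a chain, with $\epsilon$ small, we obtain
\begin{equation}\label{eq:half}
\|h_{xy}\|\le C(1+d_u(x,y))^{1/2}\qquad\text{for all }y\in W^u(x).
\end{equation}
The same bound holds for the stable holonomy.

Let $\gamma:[0,R]\to\widetilde M$ be a minimizing unit speed geodesic from $x$ to $y$ in the universal cover. The map $G(s,t)=W^u(\gamma(s))\cap W^s(\gamma(t))$ is smooth. Let $K$ be the maximum of $\|\partial_sG\|$ and $\|\partial_tG\|$ on $[0,R]^2$. The vector $\partial_sG$ is the image of the stable component of $\gamma'(s)$ under $h_{\gamma(s),G(s,t)}$, and $d_u(\gamma(s),G(s,t))\le KR$. The situation for $\partial_tG$ is symmetric. So \eqref{eq:half} gives $K\le C(1+KR)^{1/2}$, and hence $K\le C(1+R)$. Since $[x,y]=G(R,0)$, both distances in (R4) are at most $CR(1+R)$.
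\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The manifold $M$ is homeomorphic to an infranilmanifold. In cases (a) and (b) this follows from Lemma \ref{lem:pgps}. In case (c) it follows from (R5), because by Theorem \ref{thm:main}(2) the spectrum of $\al(a)$ lies on the circles $|z|=e^{\lambda(a)}$, $\lambda\in\Delta$.

Consider the affine action given by (R6). Since $k\ge2$, some nonzero element would act trivially on any rank-one factor. But all nonzero elements have hyperbolic linear parts. So there is no such factor, and the actions are smoothly conjugate.

The Lie algebra of the nilpotent group is then graded by $\Delta$. In case (b) no sum of two elements of $\Delta$ lies in $\Delta$. So the Lie algebra is abelian, and the manifold is finitely covered by a torus.
\end{proof}

\end{document}
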